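\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\tH}{\widetilde H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[Zakharov--Kuznetsov Equation]{A Short Proof of Global Solvability in a Half-Strip for the Two-Dimensional Zakharov--Kuznetsov Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Faminskii's theorem on global existence and uniqueness of weak solutions to the Zakharov--Kuznetsov equation in a half-strip, under its original hypotheses. The proof uses an explicit lifting of the boundary data, an energy inequality obtained directly for weak solutions, and a Galerkin scheme with a slowly growing weight. His theorems on smoother solutions and on decay are then derived with the same tools.
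\end{abstract}

\maketitle

\section{Introduction. Statement of main results}\label{S1}

The equation
\begin{equation}\label{zk}
u_t+bu_x+u_{xxx}+u_{xyy}+uu_x=f(t,x,y),\qquad b\in\R,
\end{equation}
is the planar form of the model that Zakharov and Kuznetsov \cite{ZK} proposed for ion-acoustic waves in a magnetized plasma. We study it in $\Pi_T^+=(0,T)\times\Sigma_+$, where $\Sigma_+=\R_+\times(0,L)$ and $T,L>0$ are arbitrary. We prescribe
\begin{equation}\label{data}
u|_{t=0}=u_0\ \text{ in }\Sigma_+,\qquad u|_{x=0}=\mu\ \text{ in }B_T=(0,T)\times(0,L),
\end{equation}
together with one of the lateral conditions
\begin{equation}\label{lat}
\begin{aligned}
&a)\ u|_{y=0}=u|_{y=L}=0, &&b)\ u_y|_{y=0}=u_y|_{y=L}=0,\\
&c)\ u|_{y=0}=u_y|_{y=L}=0, &&d)\ u\text{ is $L$-periodic in }y.
\end{aligned}
\end{equation}

Larkin and Tronco \cite{LT} and Larkin \cite{L13} treated case a) with $\mu=0$ and exponential weights. Faminskii \cite{F18} obtained a global theory for all four cases, nonzero $\mu$ and general weights. His later papers \cite{F19,F22}, on higher regularity and on a fifth-order equation, rest on the same kind of linear theory. Recently Avelino and Doronin \cite{AD} have studied case a) locally in time, in Bourgain-type spaces. The theorems below are those of \cite{F18}. Our contribution is their proof.

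We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L_2=L_2(\Sigma_+)$, and $\iint$ for the integral over $\Sigma_+$. For a function $\sigma(x)\ge0$ put
\[
|D^kv|^2=\sum_{|\alpha|\le k}(\partial^\alpha v)^2,\qquad
\|v\|_{k,\sigma}^2=\iint|D^kv|^2\sigma,\qquad \|v\|_\sigma=\|v\|_{0,\sigma},
\]
and $|Dv|=|D^1v|$.

Let $e_l(y)$, $l\ge1$, be the orthonormal eigenfunctions of $-\partial_y^2$ under \eqref{lat}, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$. They are uniformly bounded, and $1+\lambda_l\asymp l^2$. The $l$-th \emph{mode} of $v$ is $v_l=\int_0^Lve_l\,dy$. The space $\tH^k$ is the closure in $H^k=H^k(\Sigma_+)$ of the finite sums $\sum v_l(x)e_l(y)$. Its squared norm is equivalent to $\sum_l\sum_{j\le k}l^{2(k-j)}\|v_l^{(j)}\|_{L_2(\R_+)}^2$. The space $\tH^{s/3,s}(B_T)$ consists of the restrictions of functions $\mu$ on $\R\times(0,L)$ with
\[
\sum_l\int_\R(|\theta|^{2/3}+l^2)^s|\widehat\mu_l(\theta)|^2\,d\theta<\infty,
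\]
where the hat denotes the Fourier transform in $t$.

A smooth function $\rho>0$ on $[0,\infty)$ is \emph{admissible} if $|\rho^{(j)}|\le c_j\rho$ for every $j$. \emph{Throughout, both $\rho$ and $\rho'$ are admissible.} Let $\tH^{k,\rho}=\{v:\rho^{1/2}v\in\tH^k\}$ and $L_2^\rho=\tH^{0,\rho}$. The space $X_w^{k,\rho}$ is defined by
\[
\partial_t^ju\in C_w([0,T];\tH^{k-3j,\rho})\cap L_2(0,T;\tH^{k-3j+1,\rho'}),\qquad 0\le3j\le k,
\]
where $C_w$ denotes weak continuity. With strong continuity instead, the space is called $X^{k,\rho}$. Finally,
\[
\lambda^+(v)=\sup_{x_0\ge0}\int_0^T\!\!\int_{x_0}^{x_0+1}\!\!\int_0^Lv^2\,dy\,dx\,dt .
\]

\begin{definition}
A function $u\in L_\infty(0,T;L_2)$ is a \emph{weak solution} of \eqref{zk}--\eqref{lat} if
\begin{multline}\label{weak}
\int_0^T\!\!\iint\Bigl[u(\phi_t+b\phi_x+\phi_{xxx}+\phi_{xyy})+\tfrac12u^2\phi_x+f\phi\Bigr]dt\\
+(u_0,\phi|_{t=0})+\int_{B_T}\mu\,\phi_{xx}|_{x=0}\,dy\,dt=0
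\end{multline}
whenever $\phi\in L_2(0,T;\tH^2)$, $\phi_t,\phi_{xxx},\phi_{xyy}\in L_2(\Pi_T^+)$, $\phi|_{t=T}=0$ and $\phi|_{x=0}=\phi_x|_{x=0}=0$.
\end{definition}

The main theorem is \cite[Theorem 1.1]{F18}.

\begin{theorem}\label{T1}
Suppose that $u_0\in L_2^\rho$, $f\in L_1(0,T;L_2^\rho)$ and $\mu\in\tH^{s/3,s}(B_T)$ with $s>3/2$. Then \eqref{zk}--\eqref{lat} has a weak solution $u\in X_w^{0,\rho}$ with $\lambda^+(|Du|)<\infty$. When $\rho^{1/2}\le c\rho'$, it has no other weak solution in $X_w^{0,\rho}$.
\end{theorem}

\begin{remark}
The proof in \cite{F18} first develops the linear problem. This involves H\"olmgren's argument, trace estimates on the whole strip, a boundary potential analysed by Cardano's formula and the Laplace transform, and smooth exponentially decaying solutions based on \cite{BF}. It then solves a truncated nonlinear equation by contraction. Three observations replace all of this.
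\begin{enumerate}
\item The function that removes $\mu$ need not solve the linearized equation. If $b$ is replaced by a large negative number, the characteristic root is explicit and uniformly damping. The error is a harmless first derivative.
\item Averaging in $t$ and passing to a mode commute with the linear equation and with the weight. After these operations the equation itself supplies the missing $x$-derivatives. So the energy inequality holds for every weak solution in the energy class.
\item The single multiplier $(1+\varepsilon x)u$ controls $u$ in $L_\infty(0,T;L_2)\cap L_2(0,T;H^1)$, and its cubic term carries the factor $\varepsilon$. Hence Galerkin's method applies directly to the nonlinear equation, for large data and any $T$.
\end{enumerate}
\end{remark}

We also prove the remaining three theorems stated in the introduction of \cite{F18}. Let $\Lambda=(1-\partial_y^2)^{1/2}$, that is, $(\Lambda v)_l=(1+\lambda_l)^{1/2}v_l$.

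\begin{theorem}\label{T2}
Suppose that $u_0\in\tH^{1,\rho}$, $f\in L_2(0,T;\tH^{1,\rho})$, $\mu\in\tH^{2/3,2}(B_T)$ and $\mu|_{t=0}=u_0|_{x=0}$. Then there is a weak solution $u\in X_w^{1,\rho}$ with $\lambda^+(|D^2u|)<\infty$. When $\rho'\ge1$, it is the only one in $X_w^{1,\rho}$.
\end{theorem}

\begin{theorem}\label{T3}
Suppose that $\rho'\ge1$, $u_0\in\tH^{3,\rho}$, $\mu\in\tH^{4/3,4}(B_T)$, $\mu|_{t=0}=u_0|_{x=0}$ and
\begin{equation}\label{hypf}
f\in L_2(0,T;\tH^{1,\rho}),\qquad f_t,\ \Lambda^3f\in L_1(0,T;L_2^\rho).
\end{equation}
Then there is exactly one solution in $X^{3,\rho}$.
\end{theorem}

\begin{theorem}\label{T4}
Consider case a) or c) with $f=0$ and $\mu=0$. If $b>0$, assume $L<\pi/(2\sqrt b)$. There are $\alpha_0,\epsilon_0,\beta>0$ with the following property. If $\rho=e^{2\alpha x}$, $0<\alpha\le\alpha_0$, $u_0\in L_2^\rho$ and $\|u_0\|\le\epsilon_0$, then the solution of Theorem~\ref{T1} satisfies
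\[
\|u(t)\|_\rho^2\le e^{-\alpha\beta t}\|u_0\|_\rho^2,\qquad t\ge0.
\]
If also $u_0\in\tH^{1,\rho}$ and $u_0|_{x=0}=0$, then $\|u(t)\|_{1,\rho}^2\le Ce^{-\alpha\beta t}\|u_0\|_{1,\rho}^2$.
\end{theorem}

\begin{remark}
Several ideas are borrowed. From \cite{F18} we keep the subtraction of a lifting, the energy functionals and the order of the a priori estimates. Our lifting is the boundary potential of \cite{F18} for a modified operator, parametrized as in Bona, Sun and Zhang \cite{BSZ}. Smoothing by increasing weights is due to Kato \cite{K} and to Kruzhkov and Faminskii \cite{KF}, and linear weights are customary on bounded intervals, see \cite{DL}. Regularization in tangential variables comes from the theory of symmetric systems \cite{LP}. The compactness and uniqueness arguments imitate those for the Navier--Stokes equations \cite{H,Lad}.
\end{remark}

We shall use a weighted form of Ladyzhenskaya's inequality. If $a(x)\ge0$ and $|a'|\le Ka$, then
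\begin{equation}\label{lady}
\|v^2a\|\le C\iint|v|\,|Dv|\,a,\qquad C=C(K,L).
\end{equation}
This is the Sobolev embedding $W_1^1(\Sigma_+)\subset L_2(\Sigma_+)$ applied to $v^2a$.

Sections~\ref{S2}--\ref{S4} contain the whole proof of Theorem~\ref{T1}. The other theorems are proved in Sections~\ref{S5} and~\ref{S6}.

\section{Auxiliary linear problems}\label{S2}

Put $\cL=\partial_t+b\partial_x+\partial_x^3+\partial_x\partial_y^2$. Let $\cD$ be the span of the products $\varphi(x)e_l(y)$ with $\varphi\in C_0^\infty(0,\infty)$. For $v\in C_w([0,T];L_2)$, the statement ``$\cL v=F+G_x$, $v(0)=v_0$'' will mean that
\begin{equation}\label{id}
(v(t),g)=(v_0,g)+\int_0^t\bigl[(v,bg_x+g_{xxx}+g_{xyy})+(F,g)-(G,g_x)\bigr]d\tau
\end{equation}
for all $g\in\cD$ and $t\in[0,T]$. Let $\Sigma_r=(0,r)\times(0,L)$.

\begin{lemma}\label{Leq}
Let $u\in C_w([0,T];L_2)$, and let $u_x\in L_2((0,T)\times\Sigma_r)$ for all $r$. Then $u$ is a weak solution if and only if
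\[
\cL u=f-(u^2/2)_x,\qquad u(0)=u_0,\qquad u|_{x=0}=\mu .
\]
\end{lemma}

\begin{proof}
Take $\phi=\zeta(t)\varphi(x)e_l(y)$ with $\zeta$ smooth and $\zeta(T)=0$. For $\varphi\in C_0^\infty(0,\infty)$, identity \eqref{weak} is the distributional form of \eqref{id}. Assume that it holds, and now allow $\varphi\in C_0^\infty[0,\infty)$ with $\varphi(0)=\varphi'(0)=0$. Since
\[
\int u\phi_{xxx}\,dx=-(u\phi_{xx})|_{x=0}-\int u_x\phi_{xx}\,dx,
\]
the left side of \eqref{weak} equals $\int_{B_T}(\mu-u|_{x=0})\phi_{xx}|_{x=0}$ plus a functional of $\varphi$ that is continuous in $H_0^2(0,r)$ for each $r$. This functional vanishes by density. So \eqref{weak} holds for all these products exactly when $u|_{x=0}=\mu$.

Sums of such products are dense among the test functions, in their natural norm. To see this, expand $\phi$ in $e_l(y)$ and $\cos((k-\frac12)\pi t/T)$, and approximate the coefficients in $H^3\cap H_0^2(\R_+)$. All terms of \eqref{weak} are continuous in this norm. For the quadratic term, note that $\|\phi_{xxy}\|^2=(\phi_{xxx},\phi_{xyy})$, so the norm controls $\phi_x$ in $L_2(0,T;H^2)\subset L_2(0,T;L_\infty)$.
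\end{proof}

The energy class is
\[
V=\{v\in C_w([0,T];L_2)\cap L_2(0,T;\tH^1):\ v|_{x=0}=0\}.
\]

\begin{lemma}\label{Len}
Let $v\in V$ satisfy $\cL v=F+G_x$, $v(0)=v_0$, with $F\in L_1(0,T;L_2)$ and $G\in L_2(\Pi_T^+)$. Let $\sigma(x)\ge0$ be bounded together with its first three derivatives. Then for all $t\in[0,T]$
\begin{multline}\label{en}
\|v(t)\|_\sigma^2+\int_0^t\!\!\iint(3v_x^2+v_y^2)\sigma'\,d\tau\\
\le\|v_0\|_\sigma^2+\int_0^t\!\!\iint\bigl[(b\sigma'+\sigma''')v^2+2Fv\sigma-2G(v\sigma)_x\bigr]d\tau .
\end{multline}
\end{lemma}

\begin{proof}
By Parseval's identity it suffices to treat one mode. So regard $v,v_0,F,G$ as functions on the half-line, and replace $v_y^2$ by $\lambda_lv^2$. Extend $v,F,G$ by zero to $t<0$, and write $v^h(t)=h^{-1}\int_{t-h}^tv\,d\tau$, and likewise $F^h$, $G^h$. The function $p=v^h$ is Lipschitz in $t$ with values in $L_2(\R_+)$. Also $p(t)\in H_0^1(\R_+)$ and $p(0)=0$. By \eqref{id},
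\begin{equation}\label{avg}
p_t+(b-\lambda_l)p_x+q_x=F^h+h^{-1}\mathbf 1_{\{t<h\}}v_0,\qquad q=p_{xx}-G^h .
\end{equation}

Thus $q_x\in L_2(\R_+)$ for a.e.\ $t$. On each unit interval, the mean of $q$ against a translate of a fixed bump function is bounded by the local $L_2$ norms of $p_x$ and $G^h$. Poincar\'e's inequality therefore gives $q\in H^1(\R_+)$, and so $p\in H^2(\R_+)$. This justifies the computation
\[
2\int q_xp\sigma=-2\int q(p\sigma)_x
=\sigma(0)p_x^2|_{x=0}+\int\bigl[3p_x^2\sigma'-p^2\sigma'''+2G^h(p\sigma)_x\bigr].
\]
Multiply \eqref{avg} by $2p\sigma$, integrate, and discard the nonnegative boundary term. For $h<t$ we get \eqref{en} for $p,F^h,G^h$, with $\|v_0\|_\sigma^2$ replaced by
\[
I_h=\frac2h\int_0^h(v_0\sigma,p(\tau))\,d\tau .
\]

Let $h\to0$. By weak continuity, $(v_0\sigma,p(\tau))=\frac\tau h(\|v_0\|_\sigma^2+o(1))$ uniformly for $\tau<h$. Hence $I_h\to\|v_0\|_\sigma^2$. Next, $p\to v$ in $L_2(0,T;H^1)$, $G^h\to G$ in $L_2(0,T;L_2)$ and $F^h\to F$ in $L_1(0,T;L_2)$. Finally, $p(\tau)\rightharpoonup v(\tau)$ boundedly in $L_2$ for every $\tau>0$. So the integrals converge, and $\|v(t)\|_\sigma\le\liminf\|p(t)\|_\sigma$.
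\end{proof}

\begin{lemma}\label{Llift}
Let $\mu\in\tH^{s/3,s}(B_T)$ with $s>3/2$, and let $A\ge1$. There is a function $\psi$ with
\[
\cL\psi=(b+A^2)\psi_x,\qquad\psi|_{x=0}=\mu,
\]
such that $\Psi=e^{Ax/2}\psi$ satisfies
\[
\Psi\in C([0,T];L_2)\cap L_2(0,T;\tH^2),\qquad\Psi,\Psi_x\in L_2(0,T;L_\infty).
\]
\end{lemma}

\begin{proof}
Extend $\mu$ to $t\in\R$ in the same class. Put $a_l=\lambda_l+A^2$, and let $\kappa=\kappa(\theta,l)$ be the real root of $\kappa^3+a_l\kappa=\theta$. Since
\[
z^3-a_lz+i\theta=(z-i\kappa)(z^2+i\kappa z-\kappa^2-a_l),
\]
this cubic has the root
\[
z=-\sqrt{a_l+3\kappa^2/4}-i\kappa/2 .
\]
Define $\psi$ by $\widehat\psi_l(\theta,x)=e^{zx}\widehat\mu_l(\theta)$. It is real, because $z(-\theta)=\overline{z(\theta)}$. It equals $\mu$ at $x=0$ and solves $\psi_t-A^2\psi_x+\psi_{xxx}+\psi_{xyy}=0$.

Put $\omega=|z|=(a_l+\kappa^2)^{1/2}$. Then $|\kappa|^3\le|\theta|\le\omega^3$, so $\omega^2\asymp|\theta|^{2/3}+l^2$. Therefore the numbers $M_l^2=\int\omega^{2s}|\widehat\mu_l|^2d\theta$ are summable. As $-\operatorname{Re}z\ge\max(A,\omega/2)$, we have
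\begin{equation}\label{symb}
|\partial_x^n\widehat\Psi_l|\le\omega^ne^{-\omega x/4}|\widehat\mu_l| .
\end{equation}
Integrate the square in $x$ and use Plancherel's theorem. For real $j\ge0$ this gives
\begin{equation}\label{pl}
\bigl\||\partial_t|^j\partial_x^n\Psi_l\bigr\|_{L_2(\R\times\R_+)}\le Cl^{3j+n-s-1/2}M_l\qquad\text{if }3j+n\le s+\tfrac12 .
\end{equation}
Taking $j=0$, $n\le2$ gives $\Psi\in L_2(\R;\tH^2)$. Taking $j=2/3$, $n=0$ gives $\Psi\in H^{2/3}(\R;L_2)\subset C(\R;L_2)$.

Finally, combine \eqref{pl} with $\sup g^2\le2\|g\|_{L_2(\R_+)}\|g'\|_{L_2(\R_+)}$. For $n=0,1$ we obtain
\[
\|\partial_x^n\Psi\|_{L_2(\R;L_\infty)}\le C\sum_ll^{n-s}M_l<\infty
\]
by the Cauchy--Schwarz inequality, since $s>3/2$.
\end{proof}

\section{Existence of weak solutions}\label{S3}

Fix $A\ge1$ with $\rho\le Ce^{Ax}$, and take $\psi$ from Lemma~\ref{Llift}. Then $\psi\in X^{0,\rho}$ and $\lambda^+(|D\psi|)<\infty$. The function $m(t)=1+\|\Psi\|_{L_\infty}+\|\Psi_x\|_{L_\infty}$ belongs to $L_2(0,T)$. By Lemma~\ref{Leq}, it suffices to find $U=u-\psi\in X_w^{0,\rho}$ with $\lambda^+(|DU|)<\infty$ and
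\begin{equation}\label{U}
\cL U=F-(U^2/2+\psi U)_x,\qquad U(0)=U_0,\qquad U|_{x=0}=0,
\end{equation}
where
\[
U_0=u_0-\psi(0)\in L_2^\rho,\qquad F=f-(b+A^2)\psi_x-\psi\psi_x\in L_1(0,T;L_2^\rho).
\]

Call a smooth function $\sigma>0$ a \emph{$K$-weight} if $0\le\sigma'\le K\sigma$ and $|\sigma''|+|\sigma'''|\le K\sigma'$.

\begin{lemma}\label{Lap}
Let $U\in V$ solve \eqref{U}, and let $\sigma$ be a bounded $K$-weight. Then $Y=1+\|U\|_\sigma^2$ satisfies
\begin{multline}\label{ap}
Y(t)+\frac12\int_0^t\|U\|_{1,\sigma'}^2\,d\tau\\
\le1+\|U_0\|_\sigma^2+\int_0^t\Bigl[(Cm+\|F\|_\sigma)Y+C\|U\|^2\|U\|_{\sigma'}^2\Bigr]d\tau,
\end{multline}
where $C=C(K,A,b,L)$.
\end{lemma}

\begin{proof}
By \eqref{lady} with $a=1$, the function $G=-U^2/2-\psi U$ lies in $L_2(\Pi_T^+)$. So \eqref{en} applies. Integration by parts gives
\begin{equation}\label{cubic}
-2\iint G(U\sigma)_x=\frac23\iint U^3\sigma'+\iint(\psi\sigma'-\psi_x\sigma)U^2 .
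\end{equation}
The last integral is at most $CmY$, and $2\iint FU\sigma\le\|F\|_\sigma Y$. By \eqref{lady} with $a=\sigma'$,
\[
\iint|U|^3\sigma'\le C\|U\|\,\|U\|_{\sigma'}\|U\|_{1,\sigma'}\le\tfrac12\|U\|_{1,\sigma'}^2+C\|U\|^2\|U\|_{\sigma'}^2 .\qedhere
\]
\end{proof}

Choose linearly independent functions $\varphi_i\in C_0^\infty(0,\infty)$ whose span is dense in $H_0^3(\R_+)$. Enumerate the products $\varphi_ie_l$ as $g_1,g_2,\dots$.

\begin{lemma}\label{Lcomp}
Let $U^n\in V$ be bounded in $L_\infty(0,T;L_2)$ and in $L_2(0,T;H^1(\Sigma_r))$ for each $r$. Suppose that, for each $j$, the identity \eqref{id} of problem \eqref{U} with $g=g_j$ holds for $U^n$ up to an error that tends to zero uniformly in $t$. Then a subsequence converges to a solution $U$ of \eqref{U}, weakly in these $L_2(0,T;H^1(\Sigma_r))$ and weakly in $L_2$ for every $t$.
\end{lemma}

\begin{proof}
Up to the errors, the functions $(U^n(t),g_j)$ are equicontinuous. By the Arzel\`a--Ascoli theorem and a diagonal choice, we may assume that $U^n(t)\rightharpoonup U(t)$ for all $t$, with $U\in C_w([0,T];L_2)$. The convergence is then also weak in $L_2(0,T;H^1(\Sigma_r))$, so $U|_{x=0}=0$.

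Let $h_i$ be the orthonormal Neumann eigenfunctions of $\Sigma_r$, extended by zero. For each $\delta>0$ there is $N$ such that
\[
\|v\|_{L_2(\Sigma_r)}^2\le\delta\|v\|_{H^1(\Sigma_r)}^2+\sum_{i\le N}(v,h_i)^2 .
\]
Apply this to $U^n-U$ and integrate in $t$. It follows that $U^n\to U$ strongly in $L_2((0,T)\times\Sigma_r)$. Thus \eqref{id} holds for $U$ and every $g_j$. For $g=\varphi e_l$, all its terms are continuous in $\varphi\in H_0^3(\R_+)$, so it holds on $\cD$.
\end{proof}

\begin{proof}[Proof of existence in Theorem~\ref{T1}]
\emph{Step 1.} We first solve \eqref{U} in $V$ when $U_0$ and $F$ vanish for large $x$. Let $\sigma=1+\varepsilon x$ with $0<\varepsilon\le1$. This is a $1$-weight. We seek
\[
U^n=\sigma^{-1}\sum_{j\le n}c_j(t)g_j
\]
satisfying the identity \eqref{id} of problem \eqref{U} for $g_1,\dots,g_n$. The matrix $(\sigma^{-1}g_i,g_j)$ is positive definite. So this is a locally solvable system of ordinary differential equations, with a quadratic right side and coefficients integrable in $t$. The value $U^n(0)$ is an orthogonal projection of $U_0$ for the norm $\|\cdot\|_\sigma$.

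The function $\sigma U^n(t)$ is a permitted test function, and $U^n(t)\in\cD$. Integration by parts therefore gives \eqref{en} for $U^n$, and hence \eqref{ap}. Since $\sigma'=\varepsilon$, the function $Y=1+\|U^n\|_\sigma^2$ satisfies
\[
Y(t)+\frac\varepsilon2\int_0^t\|U^n\|_{H^1}^2d\tau\le1+\|U_0\|_{1+x}^2+\int_0^t\bigl(Cm+\|F\|_{1+x}+C\varepsilon Y\bigr)Y\,d\tau,
\]
with $C$ independent of $\varepsilon$ and $n$. Put
\[
M=(1+\|U_0\|_{1+x}^2)\exp\int_0^T(Cm+\|F\|_{1+x}+1)\,d\tau,
\]
and fix $\varepsilon$ with $2CM\varepsilon\le1$. As long as $Y\le2M$, Gronwall's lemma gives $Y\le M$. By continuity, $U^n$ exists on $[0,T]$ and $Y\le M$ there. Thus $U^n$ is bounded in $L_\infty(0,T;L_2)\cap L_2(0,T;\tH^1)$, and Lemma~\ref{Lcomp} yields a solution in $V$.

\emph{Step 2.} For general data, let $U^n\in V$ be a solution from Step~1 with data $U_0\mathbf 1_{\{x<n\}}$ and $F\mathbf 1_{\{x<n\}}$. Lemma~\ref{Lap} with $\sigma=1$ gives $\|U^n(t)\|\le C$, uniformly in $n$ and $t$. With this bound, \eqref{ap} becomes linear in $Y$ for every bounded $K$-weight. Apply it with
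\begin{equation}\label{sigma}
\sigma=\rho_\nu+2+\tanh(x-x_0),\qquad\rho_\nu=\frac{\nu\rho}{\nu+\rho},\qquad\nu\ge1,\quad x_0\ge0 .
\end{equation}
Here $\rho_\nu'=\nu^2\rho'/(\nu+\rho)^2$. Admissibility of $\rho$ and $\rho'$ bounds the first two derivatives of $\log\rho_\nu'$ uniformly in $\nu$, and $\rho_\nu'/\rho_\nu\le\rho'/\rho$. So the functions \eqref{sigma} are bounded $K$-weights with a common $K$, and $\sigma\le C\rho$.

Gronwall's lemma now bounds the left side of \eqref{ap} uniformly in $n,\nu,x_0$. As $\nu\to\infty$, we have $\rho_\nu\uparrow\rho$ and $\rho_\nu'\uparrow\rho'$. Hence
\[
\sup_t\|U^n(t)\|_\rho^2+\int_0^T\|U^n\|_{1,\rho'}^2\,dt+\lambda^+(|DU^n|)\le C .
\]
Each $g_j$ has compact support, so Lemma~\ref{Lcomp} applies. The limit $U$ solves \eqref{U} and inherits these bounds. Being bounded in $L_2^\rho$ and weakly continuous in $L_2$, it is weakly continuous in $L_2^\rho$.
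\end{proof}

\section{Uniqueness}\label{S4}

\begin{theorem}\label{Tuniq}
Let $r(x)=1+x$. There is at most one weak solution in $C_w([0,T];L_2^r)\cap L_2(0,T;\tH^{1,r})$.
\end{theorem}

\begin{proof}
Let $u,\tilde u$ be two such solutions, and put $v=u-\tilde u$ and $p=u+\tilde u$. By Lemma~\ref{Leq}, $v\in V$, $v(0)=0$ and $\cL v=G_x$ with $G=-pv/2$. By \eqref{lady}, $G\in L_2(\Pi_T^+)$. Use \eqref{en} with $\sigma=\nu r/(\nu+r)$. Then \eqref{lady} with $a=r^{1/2}$ gives
\[
-2\iint G(v\sigma)_x=\frac12\iint(p\sigma'-p_x\sigma)v^2
\le\|p\|_{1,r}\|v^2r^{1/2}\|\le C\|p\|_{1,r}\|v\|_{H^1}\|v\|_r .
\]
This bound is independent of $\nu$, and $\sigma',\sigma'''$ are uniformly bounded. As $\nu\to\infty$, we have $\sigma\uparrow r$ and $\sigma'\uparrow1$, so
\[
\|v(t)\|_r^2+\int_0^t\|v\|_{H^1}^2\,d\tau\le C\int_0^t\bigl(\|v\|_r^2+\|p\|_{1,r}\|v\|_{H^1}\|v\|_r\bigr)d\tau .
\]
Young's inequality gives $\|v(t)\|_r^2\le C\int_0^t(1+\|p\|_{1,r}^2)\|v\|_r^2\,d\tau$. Hence $v=0$.
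\end{proof}

If $\rho^{1/2}\le c\rho'$, then $(\rho^{1/2})'\ge1/(2c)$, so $\rho$ and $\rho'$ both dominate a positive multiple of $1+x$. Thus Theorem~\ref{Tuniq} applies to $X_w^{0,\rho}$, and \emph{the proof of Theorem~\ref{T1} is complete}.

If $\rho'\ge1$, then $\rho$ dominates a positive multiple of $1+x$. So Theorem~\ref{Tuniq} also gives uniqueness in Theorems~\ref{T2} and~\ref{T3}.

\section{Existence of smoother solutions}\label{S5}

We use three classical inequalities. The first is a form of Hilbert's inequality \cite[Ch.~IX]{HLP}: the Laplace transform is bounded on $L_2(\R_+)$. The other two are Moser's product estimate \cite[Ch.~13, \S3]{T} and the Brezis--Gallouet inequality \cite{BG}:
\begin{gather}
\|vw\|_{H^3}\le C\|v\|_{L_\infty}\|w\|_{H^3}+C\|w\|_{L_\infty}\|v\|_{H^3},\label{moser}\\
\|v\|_{L_\infty}^2\le C(M)\log(e+\|v\|_{H^2})\qquad\text{if }\|v\|_{H^1}\le M.\label{bg}
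\end{gather}
They pass from $\R^2$ to $\Sigma_+$ by extension.

Enlarge $A$ so that also $(1+\rho)^2/\rho'\le Ce^{Ax}$. The lifting satisfies
\begin{equation}\label{psireg}
\begin{aligned}
\partial_t^j\Psi&\in L_2(0,T;\tH^k)&&\text{if }3j+k\le s+1/2,\\
\partial_t^j\Psi&\in C([0,T];\tH^k)&&\text{if }3j+k\le s-1 .
\end{aligned}
\end{equation}
The first line follows from \eqref{pl}. For the second, let $n\le k$. By \eqref{symb},
\[
l^{k-n}|\partial_t^j\partial_x^n\Psi_l|\le C\int\omega^{s-1}|\widehat\mu_l|e^{-|\kappa|x/4}\,d\theta .
\]
Change to the variable $\kappa$, noting that $d\theta/d\kappa\le3\omega^2$. The Laplace transform bound shows, as in \cite{BSZ}, that the right side has $L_2(\R_+)$ norm at most $CM_l$. Continuity in $t$ follows by truncating $\widehat\mu$.

\begin{lemma}\label{LH1}
Let $u\in X^{3,1+x}$ be a solution on $[0,T']\subset[0,T]$, with $\mu\in\tH^{4/3,4}$. Then $U=u-\psi$ satisfies on this interval
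\[
\sup_t\|U\|_{1,\rho}^2+\int_0^{T'}\|U\|_{2,\rho'}^2\,dt+\lambda^+(|D^2U|)\le C .
\]
The data enter $C$ only through bounds for $U_0$ in $\tH^{1,\rho}$, for $f$ in $L_2(0,T;\tH^{1,\rho})$, and for the extended $\mu$ in $\tH^{2/3,2}$.
\end{lemma}

\begin{proof}
Take $\sigma$ from \eqref{sigma}. As in Step~2, $\|U\|_\sigma\le C$. Put $W=\Delta U+U^2/2$, so that
\[
U_t+W_x=f-bU_x+R,\qquad R=-(b+A^2)\psi_x-\psi\psi_x-(\psi U)_x .
\]
Let $E=\iint(U_x^2+U_y^2-U^3/3)\sigma$ and $Q=W\sigma+U_x\sigma'$. Then $E'=-2(U_t,Q)$, and integration by parts gives
\begin{multline*}
E'+\iint(W^2+2WU_{xx})\sigma'=-\int_0^L(W^2\sigma+2WU_x\sigma')|_{x=0}\,dy\\
-2\iint WU_x\sigma''-2(f-bU_x+R,Q).
\end{multline*}

Put $N_1=\|U\|_{1,\sigma}$, $N_2=\|U\|_{2,\sigma'}$ and $J=N_1(N_1+N_2)$. By \eqref{lady}, $\|U^2\|_\sigma\le C\|U\|N_1\le CN_1$. Therefore
\begin{equation}\label{EN}
|E-N_1^2|\le\tfrac12N_1^2+C\|U\|_\sigma^2,\qquad\|W\|_{\sigma'}\le C(N_1+N_2).
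\end{equation}
Since $\iint U_{xx}U_{yy}\sigma'=\iint(U_{xy}^2\sigma'+U_yU_{xy}\sigma'')$, the integral on the left is at least $N_2^2-CJ$.

On $[0,1]$ we have $\sigma'\ge\rho_1'\ge c>0$, so the trace inequality gives $\int_0^LU_x^2|_{x=0}\,dy\le CJ$. Completing the square, we bound the boundary term by $CJ$. The term with $\sigma''$ has the same bound. Next,
\begin{align*}
2(U_x,Q)&=-\sigma(0)\int_0^LU_x^2|_{x=0}\,dy+\iint(U_x^2+U_y^2-U^3/3)\sigma',\\
-2(f,Q)&=2\sigma(0)\int_0^L(fU_x)|_{x=0}\,dy+\iint(2\nabla f\cdot\nabla U-fU^2)\sigma .
\end{align*}
Both are bounded in modulus by $CJ+C\|f\|_{1,\rho}^2$. Finally, $\sigma^2/\sigma'\le(4\rho+3)^2/\rho'\le Ce^{Ax}$, so $|(R,Q)|\le C\|e^{Ax/2}R\|(N_1+N_2)$. Altogether,
\begin{equation}\label{E}
E'+\tfrac12N_2^2\le C\bigl(N_1^2+\|f\|_{1,\rho}^2+\|e^{Ax/2}R\|^2\bigr).
\end{equation}
By \eqref{psireg}, $\|e^{Ax/2}R\|\le Cm(1+N_1)$. Apply \eqref{EN} and Gronwall's lemma, and let $\nu\to\infty$.
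\end{proof}

\begin{lemma}\label{Llin}
Let $\rho'\ge1$, $v_0\in L_2^\rho$, $F\in L_1(0,T;L_2^\rho)$ and $\rho G\in L_2(\Pi_T^+)$. The problem $\cL v=F+G_x$, $v(0)=v_0$ has a unique solution in $V$. It belongs to $X^{0,\rho}$, and
\begin{equation}\label{lin}
\|v(t)\|_\rho^2\le C\Bigl[\|v_0\|_\rho^2+\Bigl(\int_0^t\|F\|_\rho\,d\tau\Bigr)^2+\int_0^t\|\rho G\|^2d\tau\Bigr].
\end{equation}
The same holds with $\Lambda G$ in place of $G_x$, that is, with $(G,\Lambda g)$ in place of $-(G,g_x)$ in \eqref{id}.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma~\ref{Len}. Run the Galerkin scheme of Step~1 with $\sigma=\rho$. For either source, the term containing $G$ is at most $C\|\rho G\|\,\|v^n\|_{1,\rho'}$. Hence
\[
\|v^n(t)\|_\rho^2+\frac12\int_0^t\|v^n\|_{1,\rho'}^2\le\|v_0\|_\rho^2+C\int_0^t\bigl(\|v^n\|_\rho^2+\|F\|_\rho\|v^n\|_\rho+\|\rho G\|^2\bigr).
\]
A weak limit is a solution in $X_w^{0,\rho}$. It satisfies \eqref{lin} and $\limsup_{h\to0}\|v(h)\|_\rho\le\|v_0\|_\rho$. So $v(h)\to v_0$ strongly. By uniqueness, \eqref{lin} applies to $v(\cdot+h)-v$, and this gives strong continuity on $[0,T]$.
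\end{proof}

Write $[u]=\|u\|_{3,\rho}+\|u_t\|_\rho$.

\begin{lemma}\label{Lreg}
Let $\rho'\ge1$, $U_0\in\tH^{3,\rho}$ and $U_0|_{x=0}=0$, and let $F$ satisfy \eqref{hypf}. Suppose that $\rho G\in C([0,T];H^3)$, $\rho G_t\in C([0,T];L_2)$, and that $G$ obeys \eqref{lat}. Then the solution $U\in V$ of $\cL U=F+G_x$, $U(0)=U_0$ lies in $X^{3,\rho}$, and
\begin{equation}\label{reg}
[U(t)]^2\le C\Bigl[\mathcal N^2+\|G_x(0)\|_\rho^2+\|G_x(t)\|_\rho^2+\int_0^t\bigl(\|\rho G\|_{H^3}^2+\|\rho G_t\|^2\bigr)d\tau\Bigr].
\end{equation}
Here $\mathcal N$ is the sum of $\|U_0\|_{3,\rho}$, $\sup_t\|F\|_\rho$ and the norms of $F$ in \eqref{hypf}.
\end{lemma}

\begin{proof}
Let $v$ be the solution from Lemma~\ref{Llin} with source $F_t+(G_t)_x$ and initial value $F(0)+G_x(0)-bU_{0x}-\Delta U_{0x}$. Then $U_0+\int_0^tv\,d\tau$ solves the problem for $U$, so $U_t=v$.

The function $G_x$ lies in $H^2$ and obeys \eqref{lat}, so $\|\rho\Lambda^2G_x\|\le C\|\rho G\|_{H^3}$. The solution with source $\Lambda^3F+\Lambda(\Lambda^2G_x)$ and initial value $\Lambda^3U_0$ equals $\Lambda^3U$, by uniqueness for each mode. Thus $U_t$ and $\Lambda^3U$ belong to $X^{0,\rho}$ and obey \eqref{lin}.

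It remains to recover the $x$-derivatives from
\[
U_l'''=(\lambda_l-b)U_l'+P_l,\qquad P=F+G_x-U_t .
\]
In $L_2$ of a unit interval we have the interpolation inequality
\[
l^{k-j}\|g^{(j)}\|\le\delta\|g^{(k)}\|+C_\delta l^k\|g\|,\qquad j<k.
\]
For $k=3,4$, it absorbs the term $(\lambda_l-b)U_l^{(k-2)}$ in the expression for $U_l^{(k)}$. An admissible weight $\sigma$ is comparable to a constant on each unit interval. Summing over the intervals and over $l$, we get
\[
\|U\|_{k,\sigma}\le C\bigl(\|\partial_x^{k-3}P\|_\sigma+\|\Lambda^kU\|_\sigma\bigr).
\]
The choice $k=3$, $\sigma=\rho$ gives \eqref{reg} and, applied to $U(t)-U(t')$, continuity in $\tH^{3,\rho}$. The choice $k=4$, $\sigma=\rho'$ gives $U\in L_2(0,T;\tH^{4,\rho'})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By \eqref{psireg}, $\psi\in X^{3,\rho}$, and $f_1=f-(b+A^2)\psi_x$ satisfies \eqref{hypf}. Let $S$ be the complete metric space of functions $u\in C([0,t_0];\tH^{3,\rho})\cap C^1([0,t_0];L_2^\rho)$ with $u(0)=u_0$ and $\max_t[u]\le M$, where $t_0\le\min(1,T)$. Put $\Phi u=\psi+U$, where $U\in V$ solves
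\[
\cL U=f_1-(u^2/2)_x,\qquad U(0)=u_0-\psi(0).
\]
Products of elements of $S$ obey \eqref{lat}, and \eqref{moser} gives
\begin{equation}\label{prod}
\|\rho u\tilde u\|_{H^3}+\|\rho(u\tilde u)_t\|\le C\|\rho^{1/2}u\|_{L_\infty}[\tilde u]+C\|\rho^{1/2}\tilde u\|_{L_\infty}[u].
\end{equation}
So Lemma~\ref{Lreg} applies, and $\Phi u\in X^{3,\rho}$.

Let $u,\tilde u\in S$ and $d=\max_t[u-\tilde u]$. Since $\|u-\tilde u\|_\rho\le t_0d$, interpolation gives
\[
\|(u^2-\tilde u^2)_x\|_\rho\le CM\|u-\tilde u\|_{1,\rho}\le CMt_0^{2/3}d .
\]
By \eqref{reg} and \eqref{prod}, $[\Phi u-\Phi\tilde u]\le CMt_0^{1/2}d$. Choose $M$ so that the constant function $u_0$ and its image under $\Phi$ have norm at most $M/2$. Then choose $t_0$ with $CMt_0^{1/2}\le1/4$. Now $\Phi$ is a contraction of $S$, and its fixed point is a solution. For fixed $f$ and $\mu$, the time $t_0$ depends only on a bound for $\|u_0\|_{3,\rho}$, whatever the starting time. So it suffices to bound $Z=e+[u]^2$ a priori.

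Lemma~\ref{LH1} bounds $\|u\|_{1,\rho}$. By \eqref{bg},
\[
\|\rho^{1/2}u\|_{L_\infty}^2+\|uu_x\|_\rho^2\le C\log Z .
\]
Then \eqref{reg} and \eqref{prod} give
\[
Z(t)\le C+C\log Z(t)+C\int_0^tZ\log Z\,d\tau .
\]
Absorb the second term on the right into the left side. The resulting inequality gives $\log Z(t)\le Ce^{Ct}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By \eqref{psireg} and the compatibility condition, $\psi\in X^{1,\rho}$, $U_0\in\tH^{1,\rho}$ and $U_0|_{x=0}=0$. Approximate $U_0$ in $\tH^{1,\rho}$ by $U_0^n\in\cD$. Approximate $f$ in $L_2(0,T;\tH^{1,\rho})$ by smooth functions $f^n$ with finitely many modes and bounded support. Approximate $\mu$ in $\tH^{2/3,2}$ by truncating $\widehat\mu$, and call the corresponding liftings $\psi^n$.

Theorem~\ref{T3} with the weight $1+x$ gives solutions $u^n$ with initial values $U_0^n+\psi^n(0)$. The bounds of Lemma~\ref{LH1} hold uniformly for $U^n=u^n-\psi^n$. The estimates of Lemma~\ref{Llift} show that $\psi^n\to\psi$ in $L_2(0,T;L_\infty)$ and that the sources $F^n$ tend to $F$ in $L_1(0,T;L_2)$. So Lemma~\ref{Lcomp} yields a solution $U$ of \eqref{U} with the same bounds. Then $u=U+\psi$ is the required solution.
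\end{proof}

\section{Large-time decay of small solutions}\label{S6}

\begin{proof}[Proof of Theorem~\ref{T4}]
Here $\psi=0$ and $u\in V$. By \eqref{en} and \eqref{cubic} with $\sigma=1$, we have $\|u(t)\|\le\epsilon_0$. Use the same formulas on $[t',t]$ with $\sigma=\rho_\nu$, and let $\nu\to\infty$ by dominated convergence:
\[
\|u(t)\|_\rho^2+2\alpha\int_{t'}^t\!\!\iint\Bigl[3u_x^2+u_y^2-(b+4\alpha^2)u^2-\tfrac23u^3\Bigr]\rho\,d\tau\le\|u(t')\|_\rho^2 .
\]
The assumption on $L$ gives $\lambda_1\ge\pi^2/(4L^2)>\max(b,0)$. Since $\|u_y\|_\rho^2\ge\lambda_1\|u\|_\rho^2$, there is $\beta=\beta(b,L)>0$ with
\[
\iint(3u_x^2+u_y^2-bu^2)\rho\ge\beta\|u\|_{1,\rho}^2 .
\]
By \eqref{lady}, $\iint|u|^3\rho\le C\epsilon_0\|u\|_{1,\rho}^2$, uniformly for $\alpha\le1$. Choose $\alpha_0\le1$ and $\epsilon_0$ with $4\alpha_0^2+C\epsilon_0\le\beta/2$. Then
\begin{equation}\label{dec}
\|u(t)\|_\rho^2+\alpha\beta\int_{t'}^t\|u\|_{1,\rho}^2\,d\tau\le\|u(t')\|_\rho^2,\qquad0\le t'<t .
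\end{equation}
In particular $\|u\|_\rho$ is nonincreasing, and $(1+\alpha\beta(t-t'))\|u(t)\|_\rho^2\le\|u(t')\|_\rho^2$. Iterating over finer and finer partitions gives the first assertion.

For the second, we claim that
\[
\|u(t)\|_{1,\rho}\le C\|u(t')\|_{1,\rho},\qquad0\le t-t'\le1,
\]
whenever $u(t')\in\tH^{1,\rho}$ vanishes at $x=0$. Start the approximations in the proof of Theorem~\ref{T2} at time $t'$, with initial $L_2$ norms at most $\epsilon_0$. For them the claim follows from \eqref{EN}, \eqref{dec} and \eqref{E} with $f=R=0$, by Gronwall's lemma. It passes to their limit, which is $u$ by uniqueness.

For $t\le1$ take $t'=0$. For $t>1$, inequality \eqref{dec} provides such a time $t'\in(t-1,t)$ with
\[
\alpha\beta\|u(t')\|_{1,\rho}^2\le\|u(t-1)\|_\rho^2\le e^{-\alpha\beta(t-1)}\|u_0\|_\rho^2 .\qedhere
\]
\end{proof}

\end{document}
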